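# A short proof of the Akhmedov–Zhang theorem on fundamental groups of symplectic 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhmedov and Zhang proved that every "dual finite torsion" group $G$ is a quotient of the fundamental group of a minimal symplectic 4-manifold with $b_1=b_1(G)$, $b^+=b_1(G)+1$ and $c_1^2=0$. We give a short proof that works for every finitely generated group. It uses a product of Dehn twists and one symplectic sum with an Enriques surface. The resulting manifold is minimal because it has a spin double cover.

## 1. Introduction

For a group $G$ write $b_1(G)=\dim H_1(G;\mathbb Q)$. We write $e$ for the Euler characteristic, $\sigma$ for the signature, and $\langle\!\langle\,\cdot\,\rangle\!\rangle$ for normal closure.

**Theorem.** *For every finitely generated group $G$ there is a closed connected symplectic 4-manifold $X$ such that:*

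1. *$\pi_1(X)$ surjects onto $G$, and $b_1(X)=b_1(G)$;*
2. *$b^+(X)=b_1(G)+1$ and $c_1^2(X)=0$;*
3. *$X$ has a spin double cover. Hence $X$ contains no smoothly embedded sphere of square $-1$, and in particular $X$ is minimal.*

Taking $G'=\pi_1(X)$ gives the main theorem of Akhmedov and Zhang [AZ, Theorem 1.1]. They assume that $G$ is *dual finite torsion*, meaning that it has a finite presentation whose abelianized relators are linearly independent.

### Previous work

Gompf [G] realized every finitely presented group as the fundamental group of a closed symplectic 4-manifold. Baldridge and Kirk [BK] did so with $e=12(k+m+1)$ for a group with $k$ generators and $m$ relators. They also showed [BK, §4] that $e=12$ and $\sigma=-8$ suffice for the groups

$$\Gamma_\phi=\pi_1(\Sigma)\big/\langle\!\langle\,\gamma^{-1}\phi_*(\gamma):\gamma\in\pi_1(\Sigma)\,\rangle\!\rangle ,$$

where $\phi$ is an orientation-preserving based diffeomorphism of a closed surface $\Sigma$. They multiply the mapping torus of $\phi$ by a circle and take the symplectic sum with the rational elliptic surface $E(1)$, as in Fintushel–Stern knot surgery [FS]. We use this construction with a different summand.

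The only proof of the Akhmedov–Zhang theorem that I know is the original one [AZ, §3.2]. It removes the self-crossings of each relator curve by adding an odd number of bridges to a surface, reaching some genus $k'$. It then performs $2k'+m$ Luttinger surgeries on $\Sigma_{k'}\times T^2$, with signs alternating along the bridges, sums with $E(1)$, and tracks the relations in $\pi_1$ produced by the surgeries. For minimality it uses the fact that Luttinger surgery preserves minimality, together with Usher's theorem [U], whose proof uses pseudoholomorphic curves and Seiberg–Witten theory.

### What is new

Two observations replace this work.

* **Twist along homologically independent relator curves.** The surjection onto $G$ is then automatic, and $b_1$ is computed by a few lines of linear algebra. This removes the bridges, the Luttinger surgeries and the computation of their relations. It also removes the hypothesis on $G$.
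* **Use an Enriques surface in place of $E(1)$.** It has the same $e$ and $\sigma$, but it has a spin double cover, and the sum inherits this property. Minimality becomes a parity statement, with no need for Usher's theorem, pseudoholomorphic curves or gauge theory.

### Results used

Apart from textbook topology, the proof uses only the following two facts.

**(A) Symplectic sum** [G, Theorem 1.4]. Let $W$ and $N$ be closed symplectic 4-manifolds containing symplectic tori $T$ and $F$ of equal area with trivial normal bundles. Then there are closed tubular neighbourhoods $U\supset T$ and $V\supset F$, and an orientation-reversing diffeomorphism $h\colon U\to V$, such that

$$(W\setminus\operatorname{int}U)\cup_{h|\partial U}(N\setminus\operatorname{int}V)$$

has a symplectic form compatible with the orientations of the two pieces.

**(B) Enriques surfaces** [BHPV, Chapter VIII]. An Enriques surface $N$ is projective, has $b_1=0$, $e=12$ and $\sigma=-8$, and admits an elliptic fibration. Its canonical bundle $K_N$ has order two. The associated unbranched double cover $\widetilde N$ is a K3 surface, and so is spin.

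## 2. A surface diffeomorphism

We may assume that $G$ is finitely presented. Indeed, take a presentation on $k$ generators. The abelianized relators generate a subgroup of $\mathbb Z^k$, and finitely many of them already generate it. Keeping only these relators gives a finitely presented group that surjects onto $G$ and has the same abelianization. The theorem for that group implies the theorem for $G$.

The first lemma is known [ABKP, §3]. We include a short proof, which uses repeated letters as in [BK, §4] and a planar surface as in [GGP, §6].

**Lemma 1.** *There are a closed connected oriented surface $\Sigma$ and a surjection $\rho\colon\pi_1(\Sigma)\to G$ whose kernel is normally generated by finitely many simple closed curves. Different curves may intersect.*

*Proof.* Let $G=\langle x_1,\dots,x_k\mid l_1,\dots,l_m\rangle$, with each relator nonempty and of length at most $L$, where $L\ge1$. Let $P$ be a disc with a row of $n=2kL$ holes. Label the holes from left to right by $L$ copies of the block

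$$x_1,\ x_1^{-1},\ \dots,\ x_k,\ x_k^{-1}.$$

Join the holes by straight segments to a base point below the row. The resulting clockwise loops $a_1,\dots,a_n$ freely generate $\pi_1(P)$. Any *increasing word* $a_{i_1}\cdots a_{i_q}$, with $i_1<\dots<i_q$, is represented up to conjugacy by a simple closed curve: the outer boundary of a thin neighbourhood of those holes and their segments.

First kill the increasing words $a_ia_j$ whose two labels are inverse letters. This identifies each $a_i$ with its label and leaves the free group on $x_1,\dots,x_k$. Next, spell each relator as an increasing word by taking its $s$-th letter from the $s$-th block, and kill these words too. This presents $G$ as the quotient of $\pi_1(P)$ by finitely many simple closed curves.

Let $\Sigma$ be the boundary of the handlebody $P\times[0,1]$. Killing a complete system of $n$ meridians in $\pi_1(\Sigma)$ gives $\pi_1(P\times[0,1])=\pi_1(P)$. The required curves are these meridians and the curves above, placed in $P\times\{1\}$. ∎

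Fix an area form $\omega_\Sigma$ on $\Sigma$ and a base point $p$ lying on none of these curves.

**Lemma 2.** *There is a diffeomorphism $\phi$ of $\Sigma$, preserving $\omega_\Sigma$ and equal to the identity near $p$, such that $\Gamma_\phi$ surjects onto $G$ and $b_1(\Gamma_\phi)=b_1(G)$.*

*Proof.* Put $H=H_1(\Sigma;\mathbb Q)$. Among the curves of Lemma 1 choose a maximal family $c_1,\dots,c_r$ that is linearly independent in $H$. Then $b_1(G)=\dim H-r$.

Let $\tau_j$ be a Dehn twist along $c_j$, supported in a thin annulus missing $p$. In coordinates on the annulus with $\omega_\Sigma=d\theta\wedge du$, take it of the form $(\theta,u)\mapsto(\theta+f(u),u)$, so that it preserves $\omega_\Sigma$. Set

$$\phi=\tau_r\circ\dots\circ\tau_1 .$$

The twist $\tau_j$ changes a based loop by inserting a copy of $c_j^{\pm1}$ at each crossing with $c_j$. Since $\rho$ kills $c_j$, we have $\rho\circ\tau_{j*}=\rho$. Hence $\rho\circ\phi_*=\rho$, and $\rho$ descends to a surjection $\Gamma_\phi\to G$.

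For $v\in H$ put $v_0=v$ and $v_j=\tau_{j*}v_{j-1}=v_{j-1}+(c_j\cdot v_{j-1})\,c_j$. Then

$$\phi_*v-v=\sum_{j=1}^r(c_j\cdot v_{j-1})\,c_j .$$

If $\phi_*v=v$, independence forces every coefficient to vanish. Then $v_j=v$ and $c_j\cdot v=0$ for all $j$. Conversely, a vector orthogonal to every $c_j$ is fixed by $\phi_*$. So $\ker(\phi_*-1)=\{c_1,\dots,c_r\}^\perp$. Since the intersection form on $H$ is nondegenerate,

$$b_1(\Gamma_\phi)=\dim\operatorname{coker}(\phi_*-1)=\dim\ker(\phi_*-1)=\dim H-r=b_1(G).\qquad∎$$

The last computation is the analogue for transvections of a classical fact about products of reflections; compare [C].

## 3. Proof of the theorem

**Construction.** Let $Y=\Sigma\times[0,1]/\big((x,1)\sim(\phi(x),0)\big)$ be the mapping torus of $\phi$, and let $W=Y\times S^1$. This is a $\Sigma$-bundle over a torus with coordinates $(t,s)$. Since $\phi$ preserves $\omega_\Sigma$, the form $\omega_\Sigma+dt\wedge ds$ is well defined and symplectic on $W$, as in [T]. The fixed point $p$ gives a section $T\subset W$, which is a symplectic torus. Its normal bundle is trivial because $\phi$ is the identity near $p$.

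Let $N$ be an Enriques surface and $F$ a regular fibre of an elliptic fibration on it. Scale a Kähler form on $N$ so that $F$ and $T$ have equal area. With $U$, $V$ and $h$ as in (A), form the symplectic manifold

$$X=W_0\cup_{h|\partial U}N_0,\qquad W_0=W\setminus\operatorname{int}U,\qquad N_0=N\setminus\operatorname{int}V .$$

**Proof of (1).** We have $\pi_1W=(\pi_1\Sigma\rtimes_\phi\mathbb Z)\times\mathbb Z$, and the two copies of $\mathbb Z$ generate $\pi_1T=\pi_1U$. Van Kampen's theorem, applied to $X=W_0\cup N_0$ and to $W=W_0\cup U$, gives

$$\pi_1X/\langle\!\langle\pi_1N_0\rangle\!\rangle\;\cong\;\pi_1W_0/\langle\!\langle\pi_1\partial W_0\rangle\!\rangle\;\cong\;\pi_1W/\langle\!\langle\pi_1U\rangle\!\rangle\;\cong\;\Gamma_\phi. \tag{$*$}$$

By Lemma 2, $\pi_1X$ surjects onto $G$.

In the exact sequence

$$H_2(N;\mathbb Q)\to H_2(N,N_0;\mathbb Q)\cong\mathbb Q\to H_1(N_0;\mathbb Q)\to H_1(N;\mathbb Q)=0,$$

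the first map is intersection with $F$. It is onto, because $F$ has positive area and so $[F]\neq0$ in $H_2(N;\mathbb Q)$. Hence $H_1(N_0;\mathbb Q)=0$, and killing $\pi_1N_0$ in $\pi_1X$ does not change $b_1$. By $(*)$ and Lemma 2, $b_1(X)=b_1(\Gamma_\phi)=b_1(G)$.

**Proof of (2).** Both $e$ and $\sigma$ vanish for $W=Y\times S^1$ and for $T^2\times D^2$, and both are additive under gluing along $T^3$. So $e(X)=e(N)=12$ and $\sigma(X)=\sigma(N)=-8$. Therefore $c_1^2(X)=2e+3\sigma=0$. The identity $e+\sigma=2-2b_1+2b^+$ gives $b^+(X)=b_1(X)+1=b_1(G)+1$.

**Proof of (3).** The fibre $F$ has holomorphically trivial canonical and normal bundles, so $K_N|_F$ is holomorphically trivial by adjunction. The double cover $\widetilde N\to N$ defined by $K_N$ is therefore trivial over $F$, and hence over $V$. Let $V_1$ and $V_2$ be the two lifts of $V$. Removing their interiors from $\widetilde N$ and gluing in two copies of $W_0$ by the lifts of $h$ gives a double cover $\widetilde X\to X$.

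The manifold $W=Y\times S^1$ is spin, since orientable 3-manifolds are parallelizable. It retracts onto its section $T$, so $H^1(W;\mathbb Z/2)\to H^1(U;\mathbb Z/2)$ is onto. Spin structures on a spin manifold form an affine space over $H^1(\,\cdot\,;\mathbb Z/2)$, so *every spin structure on $U$ extends over $W$*.

Restrict the spin structure of $\widetilde N$ to $V_i$, transport it to $U$ using $h$ and reversing orientation, and extend it over the $i$-th copy of $W$. The spin structures on the three pieces of $\widetilde X$ now agree along the two gluing 3-tori, since on each 3-torus both are induced from the same spin structure on $U\cong V_i$. Hence $\widetilde X$ is spin. (This is the usual gluing of spin structures in a symplectic sum; compare [G, §1].)

A smoothly embedded sphere in $X$ lifts to an embedded sphere in $\widetilde X$ with the same normal bundle. The intersection form of a spin 4-manifold is even, so the sphere has even square. In particular, its square is not $-1$. ∎

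**Remark.** In this generality the surjection in (1) cannot be made an isomorphism, even for finitely presented $G$. If $\pi_1X=G$, then (2) forces $e(X)=12$, that is, $b_2(X)=2b_1(G)+10$. On the other hand, Hopf's theorem gives $b_2(X)\ge b_2(G)$; see [BK, §2]. For $G=\mathbb Z^8$ this would read $26\ge28$.

## References

[ABKP] J. Amorós, F. Bogomolov, L. Katzarkov and T. Pantev, *Symplectic Lefschetz fibrations with arbitrary fundamental groups*, with an appendix by I. Smith, J. Differential Geom. 54 (2000), 489–545.

[AZ] A. Akhmedov and W. Zhang, *The fundamental group of symplectic 4-manifolds with $b^+=1$*, arXiv:1506.08367.

[BHPV] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BK] S. Baldridge and P. Kirk, *On symplectic 4-manifolds with prescribed fundamental group*, Comment. Math. Helv. 82 (2007), 845–875.

[C] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972), 1–59.

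[FS] R. Fintushel and R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998), 363–400.

[G] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995), 527–595.

[GGP] P. Ghiggini, M. Golla and O. Plamenevskaya, *Surface singularities and planar contact structures*, arXiv:1708.04108.

[T] W. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976), 467–468.

[U] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006); arXiv:math/0606543.
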